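\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\IB{{\rm B}_{\rm ind}}
\def\ex{{\rm ex}}
\def\Var{{\rm Var}}
\def\E{{\mathbb E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\title{Sharp bounds for induced Berge Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_r(n,\IB F)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices that does not contain the graph $F$ as a trace. F\"uredi and Luo showed that for fixed $r$ it has the order of $\max_{s\le r}\ex(n,K_s,F)$. We prove an upper bound whose constant does not depend on $r$, and which is sharp for hypergraphs of rank $r$ when $F$ has minimum degree at least two. We show that $\ex_r(n,\IB C_4)$ has order $r^{1/2}n^{3/2}$, answering a question of Wu. For fixed $r>k\ge 3$ we prove
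\[
\ex_r(n,\IB K_{k+1})=\Big(\frac{n+r-k-2}{k}\Big)^k+O(n^{k-2}).
\]
We also show that the conjecture of Mubayi and Zhao on traces of complete hypergraphs is always asymptotically true, but that its exact form fails for all these $r$ and $k$.
\end{abstract}

\section{Definitions, traces and shattered sets}

A \emph{hypergraph} $\cH$ is a family of subsets, called edges, of a finite vertex set $V$. It is an \emph{$r$-graph} if all edges have size $r$, and it has \emph{rank} at most $r$ if they have size at most $r$. The \emph{shadow} $\partial_s\cH$ consists of the $s$-sets that lie in an edge. For $B\subseteq V$, the members of $\cH|_B:=\{e\cap B:e\in\cH\}$ are the \emph{traces} of $\cH$ on $B$. The set $B$ is \emph{shattered} if all of its subsets are traces on $B$. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$.

\begin{definition}
Let $F$ be a graph or a hypergraph. We say that $\cH$ contains an {\bf induced Berge $F$}, or contains $F$ {\bf as a trace}, if $\cH|_B$ contains a copy of $F$ for some set $B$ of $|V(F)|$ vertices. We call $B$ the {\bf base set}.
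\end{definition}

Forbidden graphs are assumed to have at least two edges and no isolated vertex. A hypergraph with no induced Berge $F$ shatters no set of size $|V(F)|$.

\subsection{Extremal numbers and earlier bounds}

Let $\ex_r(n,\IB F)$ be the largest size of an $n$-vertex $r$-graph with no induced Berge $F$, and let $\ex_{\le r}(n,\IB F)$ be the same maximum over hypergraphs of rank at most $r$. As usual, $\ex_r(n,H)$ is the Tur\'an number of the $r$-graph $H$, and $\ex(n,K_s,F)$ is the largest number of copies of $K_s$ in an $F$-free graph on $n$ vertices. Let $N_k(n)=(n/k)^k+O(n^{k-2})$ be the number of copies of $K_k$ in the $k$-partite Tur\'an graph on $n$ vertices.

F\"uredi and Luo~\cite{FL} proved that, for fixed $r$ and $F$,
\begin{equation}\label{eqFL}
\ex_r(n,\IB F)=\Theta\Big(\max_{2\le s\le r}\ex(n,K_s,F)\Big).
\end{equation}
The constant in their upper bound grows faster than exponentially in $r$. Wu~\cite{Wu} made it polynomial: if $F$ has $t$ vertices and $\ex_j(n,\IB F)=O_j(n^\alpha)$ for every $j$, then
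\begin{equation}\label{eqWu}
\ex_r(n,\IB F)=O_{F,\alpha,\varepsilon}\big(r^{t-1-\alpha+\varepsilon}n^\alpha\big)\qquad\text{for every }\varepsilon>0.
\end{equation}
For $C_4$, Wu placed the coefficient of $n^{3/2}$ between $r^{1/2}$ and $r^{3/2+\varepsilon}$, up to constants, and left its order open.

The problem for cliques is older. Let $K_t^q$ be the complete $q$-graph on $t$ vertices. Let $H_{q,t}$ be the $(t-1)$-graph obtained from it by enlarging the edges with pairwise disjoint sets of new vertices. Mubayi and Zhao~\cite{MZ} (see also~\cite[Conjecture 1.2]{WCG}) conjectured that for $2\le q<t\le r$ and large $n$,
\begin{equation}\label{eqMZ}
\ex_r(n,\IB K_t^q)=\ex_{t-1}(n-r+t-1,\IB K_t^q)=\ex_{t-1}(n-r+t-1,H_{q,t}).
\end{equation}
For $q=2$ and $t=k+1$, the last two terms equal $N_k(n-r+k)$ by a theorem of Pikhurko~\cite{P}. Mubayi and Zhao proved~\eqref{eqMZ} up to an error $o(n^{t-1})$ when $q\in\{t-2,t-1\}$ or $r\in\{t,t+1\}$. For the triangle,~\eqref{eqMZ} follows from a theorem of Frankl and Pach~\cite{FP}, as Gerbner and Picollelli~\cite{GP} observed. Exact results are also known for books when $r=3$~\cite{GP}, and for edge-critical graphs when $r<\chi(F)$~\cite{WCG}.

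\section{Main results}

\subsection{The order of magnitude, uniformly in $r$}

For a graph $F$ on $t$ vertices put
\[
\Phi=\Phi_F(n,r):=\max_{2\le s\le\min\{r,t-1\}}r^s\,\ex(\lfloor n/r\rfloor,K_s,F).
\]

\begin{thm}\label{order}
For every graph $F$ on $t$ vertices there are $c,C>0$ such that the following hold for all $r\ge2$ and $n\ge tr$.
\begin{enumerate}
\item[{\rm (a)}] $\ex_r(n,\IB F)\le\ex_{\le r}(n,\IB F)\le C\Phi$.
\item[{\rm (b)}] If $F$ has minimum degree at least $2$, or if $F$ contains a cycle and $n\ge r^C$, then
\[
\ex_{\le r}(n,\IB F)\ge c\Phi\qquad\text{and}\qquad\ex_r(n,\IB F)\ge c\Phi/r.
\]
\end{enumerate}
\end{thm}

Part (a) contains the upper bound in~\eqref{eqFL} and removes the $\varepsilon$ from~\eqref{eqWu}. For uniform hypergraphs a factor $r$ remains between (a) and (b), and neither bound can be improved for all $F$. The upper bound is attained by $K_t$ whenever $r\ge t-1$, since then $\Phi=\Theta(n^{t-1})$ and $\ex_r(n,\IB K_t)\ge N_{t-1}(n-r+t-1)$. The lower bound is attained by $C_4$, for which $\Phi=\Theta(r^{3/2}n^{3/2})$.

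\begin{thm}\label{cfour}
There are absolute constants $c,C>0$ such that for all $r\ge 2$ and $n\ge4r$,
\[
c\,r^{1/2}n^{3/2}\le\ex_r(n,\IB C_4)\le C\,r^{1/2}n^{3/2}.
\]
\end{thm}

\subsection{Asymptotics}

In the remaining results $r$ is fixed and $n\to\infty$.

\begin{thm}\label{asym}
{\rm (a)} If $F$ is a graph with $\chi(F)=k+1\ge3$ and $r\ge k$, then
\[
(1-o(1))\Big(\frac nk\Big)^k\le\ex_r(n,\IB F)\le(1+o(1))\Big(\frac nk\Big)^k+O\Big(\sum_{s=k+1}^r\ex(n,K_s,F)\Big).
\]
{\rm (b)} If $2\le q<t\le r$, then $\ex_r(n,\IB K_t^q)=\ex_{t-1}(n,H_{q,t})+o(n^{t-1})$.
\end{thm}

Part (b) is the asymptotic form of~\eqref{eqMZ} in its whole range. Part (a) turns~\eqref{eqFL} into an asymptotic formula whenever the last sum is $o(n^k)$. This covers cliques, odd cycles (by~\cite{GL}) and books (by~\cite{AS}), for every $r\ge k$.

The sum cannot be omitted. Take an $(r-1)$-set $U$ and a complete bipartite graph on the other vertices, and form all sets $(U-u)\cup f$, where $u\in U$ and $f$ is an edge of this graph. Each triangle of the shadow meets $U$, and no edge misses two vertices of $U$. Hence $\ex_r(n,\IB(2K_3))\ge(r-1-o(1))n^2/4$.

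\subsection{Complete graphs}

For cliques we determine the second term as well.

\begin{thm}\label{clique}
Let $r>k\ge3$. Then
\[
\ex_r(n,\IB K_{k+1})=\Big(\frac{n+r-k-2}{k}\Big)^k+O(n^{k-2}).
\]
Moreover, $\ex_r(n,\IB K_{k+1})>N_k(n-r+k)$ for all large $n$.
\end{thm}

So for graphs the exact conjecture~\eqref{eqMZ} holds only for the triangle. It also fails for most complete hypergraphs.

\begin{prop}\label{hyper}
If $2\le q\le t-2$ and $r\ge t+1$, then
\[
\ex_r(n,\IB K_t^q)\ge\ex_{t-1}(n-r+t-1,\IB K_t^q)+\Omega(n^{t-2}).
\]
\end{prop}

We do not determine the coefficient of $n^{k-2}$ in Theorem~\ref{clique}. We also do not decide the exact form of~\eqref{eqMZ} when $q\ge3$ and either $q=t-1$ or $r=t$.

\section{Constructions and proofs}

\subsection{Constructions}

We use two tools from~\cite{FL}. The first is \emph{padding}. If no vertex lies in all edges of $F$, then adding a common new vertex to all edges of a hypergraph creates no induced Berge $F$. For such $F$ and $s\le r$,
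\begin{equation}\label{pad}
\ex_r(n,\IB F)\ge\ex_s(n-r+s,\IB F).
\end{equation}

The second is the \emph{$\alpha$-core} $\cL'$ of an $n$-vertex $k$-graph $\cL$. It is obtained by repeatedly deleting the edges through a $(k-1)$-set that lies in fewer than $\alpha$ edges. At most $\alpha n^{k-1}$ edges are deleted, and
\begin{equation}\label{core}
\text{if $\emptyset\ne P\subseteq B$, $|B|\le\alpha$ and $P$ lies in an edge of $\cL'$, then $P\in\cL'|_B$.}
\end{equation}
Indeed, in an edge containing $P$, the vertices of $B\setminus P$ can be exchanged one at a time for vertices outside $B$.

\begin{proof}[Proof of Theorem~\ref{order}(b)]
We extend Wu's construction for $C_4$~\cite{Wu}. Let $M=\lfloor n/r\rfloor$, let $s$ attain the maximum in $\Phi$, and let $G$ be an $F$-free graph on $M$ vertices with $\ex(M,K_s,F)$ copies of $K_s$.

If $F$ has a leaf, we first repeatedly delete the vertices of $G$ of degree less than $t$. This destroys at most $2^tM$ copies of $K_s$. In this case $F$ has a cycle, so the standard probabilistic bound gives
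\[
\ex(M,K_s,F)\ge r^{2-s}\ex(M,K_2,F)=\Omega(r^{-t}M^{1+1/t}).
\]
Hence at least half of the copies survive when $n\ge r^C$ and $C$ is large.

Replace each vertex of $G$ by a \emph{chain}, an ordered set of $\lfloor r/s\rfloor$ vertices. This uses at most $n/2$ vertices. For each $K_s$ in $G$, take as edges all unions of nonempty initial segments of its $s$ chains. We obtain $\Omega(\Phi)$ edges, each of size at most $r$.

Suppose that $B$ is the base set of an induced Berge $F$. If $x,y\in B$ lie in one chain and $x$ precedes $y$, then every edge containing $y$ contains $x$. So $y$ is a leaf of $F$ attached to $x$. Let $B'$ consist of the first base vertex of each chain that meets $B$. The corresponding vertices of $G$ carry a copy of $F[B']$. If $F$ has no leaf, then $B'=B$. Otherwise the missing leaves can be added greedily, because $G$ has minimum degree at least $t$. In both cases $G$ contains $F$, a contradiction.

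For the uniform bound, keep only the edges of the most frequent size and pad them with at most $r\le n/3$ new vertices.
\end{proof}

Theorem~\ref{order}(b) gives the lower bound in Theorem~\ref{cfour}, since both $\ex(M,K_2,C_4)$ and $\ex(M,K_3,C_4)$ have order $M^{3/2}$~\cite{AS}.

The next two constructions modify a padded hypergraph near a few vertices, in the spirit of Ahlswede and Khachatrian~\cite{AK}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{clique}]
Put $m=r-k$, and split $n+m-2$ into $k$ parts $n_1,\dots,n_k$ as equally as possible. The $n$ vertices consist of an $m$-set $U$, four vertices $x_1,x_2,y_1,y_2$, and classes $V_1,\dots,V_k$. Here $|V_i|=n_i-m-1$ for $i\le2$, and $|V_i|=n_i$ for $i\ge3$.

Let $L$ be the complete bipartite graph between $V_1+y_1$ and $V_2+y_2$, together with the four edges $x_iy_j$. Put
\begin{align*}
\cT&=\{x_1y_1v:v\in V_2\}\cup\{x_2y_2v:v\in V_1\},\\
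\cG&=\{U\cup f:f\in L\}\cup\{(U-u)\cup T:u\in U,\ T\in\cT\}.
\end{align*}
Let $\cH$ consist of the sets formed by an edge of $\cG$ and one vertex from each of $V_3,\dots,V_k$. This is an $r$-graph, and $|\cG|=(n_1-m)(n_2-m)+4+m(n_1+n_2-2m-2)$. Therefore
\[
|\cH|=N_k(n+m-2)+\big(5-(m+1)^2\big)\,n_3\cdots n_k.
\]
For large $n$ this exceeds $N_k(n-m)$, both when $m=1$ and when $m\ge2$.

Suppose that $\cH$ contains an induced Berge $K_{k+1}$. Its base set has at most one vertex in each of $V_3,\dots,V_k$, so it contains a triple $Q$ of vertices of $\cG$. It also has a vertex outside $Q$, since $k\ge3$. Hence all singletons and pairs in $Q$ are traces of $\cG$ on $Q$. There are three cases.

If $|Q\cap U|\ge2$, then some edge of $\cG$ misses two vertices of $U$. There is no such edge.

If $Q=\{u,v,w\}$ and $Q\cap U=\{u\}$, then $\{v\}$, $\{w\}$ and $\{v,w\}$ are traces of $\cT$ on $\{v,w\}$. But of any two vertices in a triple of $\cT$, one occurs in $\cT$ only together with the other.

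If $Q\cap U=\emptyset$, then $Q$ is a triangle of the graph $L\cup\partial_2\cT$. Up to symmetry, $Q$ is $x_1y_1y_2$, or $x_1y_1v$ with $v\in V_2$. In the first case $\{x_1\}$ is not a trace on $Q$, and in the second $\{x_1,v\}$ is not.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hyper}]
Put $k=t-1$, $m=r-k\ge2$ and $N=n-m-1$. Let $\cL$ be a largest $k$-graph on $N$ vertices with no induced Berge $K_t^q$. Complete $k$-partite $k$-graphs show that $|\cL|=\Theta(n^k)$. Put $d=k|\cL|/N$. Averaging over vertex-deleted subhypergraphs gives
\[
\ex_k(N+1,\IB K_t^q)\le|\cL|+(1+o(1))d.
\]
Let $\cL'$ be the $t$-core of $\cL$. Only $O(\sqrt n)$ vertices lie in more than $n^{k-3/2}$ edges of $\cL\setminus\cL'$. So some vertex $y$ lies in $o(d)$ edges of $\cL\setminus\cL'$ and in at least $(1-o(1))d$ edges of $\cL'$. Delete the former edges from $\cL$ to obtain $\cL''$. Add a new $m$-set $U$ and a new vertex $x$, and put
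\[
\cH=\{U\cup S:S\in\cL''\}\cup\{(U-u+x)\cup S:u\in U,\ y\in S\in\cL'\}.
\]
Then $|\cH|\ge|\cL|+(m-o(1))d$, which is large enough.

Suppose that $B$ is the base set of an induced Berge $K_t^q$ in $\cH$. Any two vertices of $B$ are missed by some $q$-subset of $B$, so $|B\cap U|\le1$.

Suppose $B\cap U=\{u\}$. The $q$-subsets of $B-u$ are traces of edges of the second kind, all of which contain $x$ and $y$. So $x,y\notin B$, and every $q$-subset of $B-u+y$ lies in an edge of $\cL'$. By~\eqref{core}, $\cL$ contains an induced Berge $K_t^q$, a contradiction.

So $B\cap U=\emptyset$. Then $x\in B$, as otherwise the trace is already in $\cL$. Also $y\notin B$, since $x$ never occurs without $y$. Each $q$-subset of $B-x+y$ is now the trace on $B-x+y$ of an edge of $\cL''$ avoiding $y$, or lies in an edge of $\cL'$. Again~\eqref{core} gives a contradiction.
\end{proof}

\subsection{Counting shattered sets}

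All our upper bounds use the following form of the Sauer--Shelah lemma.

\begin{lem}[Pajor~\cite{Pa}]\label{pajor}
The number of edges of a hypergraph is at most the number of sets that it shatters.
\end{lem}

We count shattered sets by restricting to a random set of vertices. Wu~\cite{Wu} applied random restrictions to the edges themselves. Applying them to shattered sets avoids the loss of $r^\varepsilon$.

\begin{lem}\label{sample}
Let $F$ be a graph on $t$ vertices, and let $r\ge2$, $n\ge tr$ and $2\le s<t$. Let $\cH$ be an $n$-vertex hypergraph of rank at most $r$ with no induced Berge $F$. Then the number of $s$-sets $S$ with $\binom S2\subseteq\cH|_S$ is $O_t\big(r^s\ex(\lfloor n/r\rfloor,K_s,F)\big)$.
\end{lem}

\begin{proof}
Put $M=\lfloor n/r\rfloor$. Let $R$ contain each vertex independently with probability $1/r$. The two-element traces on $R$ form an $F$-free graph $G_R$.

Given such a set $S$, fix for each of its pairs an edge with that trace on $S$. If $R$ contains $S$ and no other vertex of these edges, then $S$ is a clique of $G_R$. This has probability at least
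\[
r^{-s}(1-1/r)^{r\binom s2}\ge r^{-s}4^{-\binom s2}.
\]
On the other hand, averaging over $M$-subsets of $R$ when $|R|>M$ shows that $G_R$ has at most $\big(1+\binom{|R|}s/\binom Ms\big)\ex(M,K_s,F)$ copies of $K_s$. Since $\E\binom{|R|}s\le(2M)^s\le(2s)^s\binom Ms$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}(a)]
A shattered set has size at most $\min\{r,t-1\}$. By Lemma~\ref{sample}, $O(\Phi)$ shattered sets have size at least $2$. At most $n+1$ are smaller. Since a star or a matching is $F$-free, $n+1=O(\Phi)$. Now apply Lemma~\ref{pajor}.
\end{proof}

Wu proved~\eqref{eqWu} for every set system $F$, and the $\varepsilon$ can be removed in that generality too. Each member of $\partial_s\cH$ is a trace on $R$ with probability at least $r^{-s}/4$. Hence $|\partial_s\cH|\le4r^s\,\E\,\ex_s(|R|,\IB F)=O(r^{s-\alpha}n^\alpha)$ for $1\le s<t$, and Lemma~\ref{pajor} applies.

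The case $s=2$ of the next lemma is due to Gerbner and Picollelli~\cite{GP}.

\begin{lem}\label{few}
Let $\cH$ be an $n$-vertex $r$-graph with no induced Berge $F$, and let $J$ be a fixed $s$-graph containing an induced Berge $F$. Then $\partial_s\cH$ has $O_{r,J}(n^{|V(J)|-1})$ copies of $J$.
\end{lem}

\begin{proof}
Fix an edge $e_S\supseteq S$ of $\cH$ for each $S\in\partial_s\cH$. Every copy of $J$ has an edge $S$ and a vertex in $e_S\setminus S$, since otherwise the edges $e_S$ would form an induced Berge $F$. Given $S$, there are at most $r$ choices for that vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
(a) For the lower bound, pad the complete balanced $k$-partite $k$-graph.

For the upper bound, let $\cH$ have no induced Berge $F$. There are $O(n^{k-1})$ sets of size less than $k$, and Lemma~\ref{sample} bounds the number of shattered sets of size greater than $k$. The shattered $k$-sets are cliques of $\partial_2\cH$. By Lemma~\ref{few} and the graph removal lemma~\cite{EFR}, this graph becomes $F$-free after $o(n^2)$ edges are deleted. So it has at most $\ex(n,K_k,F)+o(n^k)$ copies of $K_k$, and $\ex(n,K_k,F)=(1+o(1))(n/k)^k$ by~\cite{AS}. Apply Lemma~\ref{pajor}.

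(b) Write $H=H_{q,t}$, and let $\cH$ have no induced Berge $K_t^q$. Lemma~\ref{pajor} gives $|\cH|\le|\partial_{t-1}\cH|+O(n^{t-2})$. By Lemma~\ref{few}, $\partial_{t-1}\cH$ has $o(n^{|V(H)|})$ copies of $H$. The supersaturation theorem~\cite{ES} then gives $|\partial_{t-1}\cH|\le\ex_{t-1}(n,H)+o(n^{t-1})$.

Conversely, the $|V(H)|$-core of an $H$-free $(t-1)$-graph has no induced Berge $K_t^q$, since~\eqref{core} would let us embed $H$ edge by edge. Together with~\eqref{pad}, this gives the lower bound $\ex_{t-1}(n,H)-O(n^{t-2})$.
\end{proof}

\subsection{The upper bound for $C_4$}

Lemma~\ref{sample} with $s=2$ gives $|\partial_2\cH|=O(r^{1/2}n^{3/2})$ for the hypergraphs in Theorem~\ref{cfour}. So that theorem follows from the next one, in which the constant is absolute.

\begin{thm}\label{shadow}
Every $n$-vertex uniform hypergraph $\cH$ with no induced Berge $C_4$ satisfies $|\cH|=O(n+|\partial_2\cH|)$.
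\end{thm}

Fix such an $\cH$. For vertices $x,y$ and $K\ge1$, a \emph{$K$-switch at $(x,y)$} is a pair $(A,B)$ of edges with $x\in A\setminus B$, $y\in B\setminus A$ and $|A\triangle B|\le K$. It \emph{contains} the vertices of $A\cap B$ and \emph{omits} those outside $A\cup B$. Since $xvyw$ is never an induced Berge $C_4$, the following holds.
\begin{itemize}
\item[$(*)$] For no two switches at $(x,y)$ and vertices $v,w$ does the first contain $v$ and omit $w$, while the second contains $w$ and omits $v$.
\end{itemize}
Let $Z_K(x,y)$ be the set of vertices that are contained in some $K$-switch at $(x,y)$ and omitted by another.

\begin{lem}\label{switch}
$|Z_K(x,y)|\le14K$.
\end{lem}

\begin{proof}
Write $Z=Z_K(x,y)$, and fix a $K$-switch $(A_0,B_0)$. Let $(A,B)$ be any $K$-switch. By $(*)$, one of these two switches contains no vertex omitted by the other. So $A\setminus A_0$ or $A_0\setminus A$ lies in $(A\triangle B)\cup(A_0\triangle B_0)$. As $\cH$ is uniform, both sets have size at most $2K$. Thus every $K$-switch omits all but at most $3K$ vertices outside $A_0$, and contains all but at most $3K$ vertices of $A_0$.

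For each $v\in Z\setminus A_0$ choose a $K$-switch $\sigma_v$ containing $v$. By $(*)$, for any two such vertices $v,w$, either $\sigma_v$ does not omit $w$ or $\sigma_w$ does not omit $v$. So $z=|Z\setminus A_0|$ satisfies $\binom z2\le3Kz$, that is, $z\le6K+1$. Choosing switches that omit $v$ gives $|Z\cap A_0|\le6K+1$ in the same way.
\end{proof}

We need the following lemma of Haussler~\cite{Ha}. If a hypergraph shatters no $(d+1)$-set and $A$ is a random edge with any distribution, then
\begin{equation}\label{haus}
\sum_v\E\,\Var(1_{v\in A}\mid A-v)\le d.
\end{equation}
We apply it to a random sample, as in the proof of Haussler's packing theorem.

\begin{proof}[Proof of Theorem~\ref{shadow}]
Give the vertices independent uniform labels $\tau(v)\in(0,1)$. For $i\ge0$ put
\[
p_i=4^{-i},\qquad R_i=\{v:\tau(v)\le p_i\},\qquad K_i=24\cdot8^i.
\]
An \emph{$i$-cell} is a class of edges with the same trace on $R_i$. We first discard some edges to make the cells small in diameter.

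Let $A$ be a uniformly random edge. Apply~\eqref{haus} with $d=3$ to $A\cap R_i$. Since the event $v\in R_i$ is independent of $R_i-v$, we get
\[
\sum_v\E\,\Var(1_{v\in A}\mid A\cap R_i)\le\sum_v\E\,\Var\big(1_{v\in A}\mid A\cap(R_i-v)\big)\le3/p_i,
\]
where the expectations are also over $R_i$. So if $A'$ is a uniformly random member of the $i$-cell of $A$, then $\E|A\triangle A'|\le6/p_i$.

For each $i\ge1$ and each $i$-cell, choose a member with the least average distance $|A\triangle A'|$ to the members of the cell. Discard the members at distance more than $K_i/2$ from it. By Markov's inequality, the expected fraction of edges discarded is at most $\sum_{i\ge1}12/(p_iK_i)=1/2$. In the remaining hypergraph $\cH'$, two edges with the same trace on $R_i$ differ in at most $K_i$ vertices, for every $i\ge1$.

Put $V_y=\{v:\tau(v)<\tau(y)\}$. For a hypergraph $\cF$, let $\cF^y$ consist of the sets $D\subseteq V_y$ such that both $D$ and $D+y$ are traces of $\cF$ on $V_y+y$. Revealing the vertices in increasing order gives $|\cF|\le1+\sum_y|\cF^y|$. Applying this twice,
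\[
|\cH'|\le1+n+\sum_y\sum_{x\in V_y}|(\cH'^{\,y})^x|.
\]
If $D\in(\cH'^{\,y})^x$, then $D+x$, $D+y$ and $D+x+y$ are traces of $\cH'$ on $V_x+x+y$. The third shows that $xy\in\partial_2\cH$. If $p_i<\tau(x)\le p_{i-1}$, then $R_i\subseteq V_x$. So the first two give a $K_i$-switch at $(x,y)$ that contains $D$ and omits $V_x\setminus D$.

By $(*)$, the members of $(\cH'^{\,y})^x$ are therefore nested. A vertex lying in some but not all of them belongs to $Z_{K_i}(x,y)\cap R_{i-1}$. Hence
\[
|(\cH'^{\,y})^x|\le1+|Z_{K_i}(x,y)\cap R_{i-1}|.
\]
The set $Z_{K_i}(x,y)$ does not depend on the labels and does not contain $x$. By Lemma~\ref{switch}, the expected contribution of the ordered pair $(x,y)$ is at most
\[
\sum_{i\ge1}p_{i-1}(1+14K_ip_{i-1})=O\Big(\sum_{i\ge1}2^{-i}\Big)=O(1).
\]
Thus $|\cH|/2\le\E|\cH'|\le1+n+O(|\partial_2\cH|)$.
\end{proof}

\subsection{The upper bound for complete graphs}

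Fix $r>k\ge3$ and put $m=r-k$. Let $\cH$ be a largest $r$-graph on an $n$-set $V$ with no induced Berge $K_{k+1}$, and put $G=\partial_2\cH$. We know that $|\cH|\ge(n/k)^k-O(n^{k-1})$. All constants may depend on $r$ and $k$, and $n$ is large. A \emph{transversal} of $k$ disjoint classes is a set with exactly one vertex in each class.

The proof has three steps. We show that $G$ is $k$-partite apart from a bounded set of vertices. We then control the transversals that lie in several edges. Finally, we count the edges that miss exactly one class.

We use \emph{down-shifts}. The down-shift at $v$ replaces each edge $e\ni v$ by $e-v$, unless $e-v$ is already an edge. It preserves the number of edges and creates no new shattered set~\cite{Al,Fr}.

\begin{lem}\label{structure}
There is a partition $V=X\cup W_1\cup\dots\cup W_k$ such that $|X|=O(1)$, and each $W_i$ is independent in $G$ and has size $n/k+o(n)$.
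\end{lem}

\begin{proof}
By Lemma~\ref{pajor}, $G$ has at least $(n/k)^k-O(n^{k-1})$ copies of $K_k$. By Lemma~\ref{few} and the removal lemma, it becomes $K_{k+1}$-free after $o(n^2)$ edges are deleted. Ma and Qiu~\cite{MQ} proved that a $K_{k+1}$-free graph with $N_k(n)-o(n^k)$ copies of $K_k$ differs from the Tur\'an graph in $o(n^2)$ pairs. So $G$ differs in $o(n^2)$ pairs from a complete $k$-partite graph with classes $V_1,\dots,V_k$ of size $n/k+o(n)$.

Put $\gamma=1/(10k)$ and $\varepsilon=\gamma k^{-2}(2k)^{2-k}/4$. For each $xy\in G$ fix an edge $e_{xy}\in\cH$ containing it. Call $z$ \emph{heavy} if $z\in e_{xy}\setminus\{x,y\}$ for at least $\varepsilon^kn^2/2$ pairs $xy$. There are $O(1)$ heavy vertices.

Every $K_{k+1}$ in $G$ has distinct vertices $x,y,w$ with $w\in e_{xy}$. So a vertex that is not heavy lies in at most $\varepsilon^kn^k/2+O(n^{k-1})$ copies of $K_{k+1}$. It therefore has fewer than $\varepsilon n$ neighbors in some class. If its own class is not such a class, move it to one. Only $o(n)$ vertices move. Afterwards, each vertex that is not heavy has at most $2\varepsilon n$ neighbors in its own class.

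Call a vertex that is not heavy \emph{low} if it has at least $\gamma n$ non-neighbors outside its class, and \emph{normal} otherwise. For distinct normal vertices $a,a'$ in one class, write $a\to a'$ if $a$ has at least $\gamma n$ neighbors $y$ outside the class such that every edge of $\cH$ containing $a$ and $y$ contains $a'$. For each $a$ there are at most $r/\gamma$ such vertices $a'$.

\begin{claim}\label{arrow}
If $a,a'$ are adjacent normal vertices in one class, then $a\to a'$ or $a'\to a$.
\end{claim}

Suppose not. Then all but $4\gamma n$ vertices $y$ outside the class lie in an edge with $a$ and without $a'$, and in an edge with $a'$ and without $a$. Use these edges for the pairs $ay$ and $a'y$, and use the fixed edges for all other pairs.

There are at least $(n/2k)^{k-1}$ sets $T$ consisting of one such vertex from each of the other classes. Of these, $o(n^{k-1})$ are not cliques of $G$. At most $\varepsilon^kn^{k-1}$ contain a pair whose edge contains $a$ or $a'$. Only $O(n^{k-2})$ contain a vertex that lies in the edge used for a pair of other vertices of $T+a+a'$. So some $T$ remains, and $T+a+a'$ is the base set of an induced Berge $K_{k+1}$. This proves the claim. In particular, only $O(n)$ edges of $G$ join two normal vertices in the same class.

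\medskip
Now let $a_1a_1',\dots,a_ha_h'$ be an induced matching of $G$ on normal vertices of one class, where $h\ge0$ and $a_j\to a_j'$. Let $B_j$ be the set of vertices $y$ that witness $a_j\to a_j'$. Down-shift $\cH$ at $a_1,\dots,a_h$ in turn, and call the result $\cH'$.

Just before the shift at $a_j$, every edge containing $a_j'$ still has size $r$, because $a_j'$ is not adjacent to $a_1,\dots,a_{j-1}$. So every edge containing both $a_j$ and $a_j'$ loses $a_j$ in this shift. Hence $a_j$ has no neighbor in $B_j$ in the graph $G'=\partial_2\cH'\subseteq G$.

Let $D$ consist of the low vertices and $a_1,\dots,a_h$. At least $\gamma n|D|/2$ pairs from different classes are missing from $G'$. Each of them lies in at least $(n/2k)^{k-2}$ transversals. So at least $4\varepsilon|D|n^{k-1}$ transversals are not cliques of $G'$.

A $k$-clique of $G'$ that is not a transversal contains a heavy vertex, an edge joining two normal vertices in one class, or an edge inside a class with a low end. There are at most $O(n^{k-1})+2\varepsilon|D|n^{k-1}$ such cliques. The sets shattered by $\cH'$ are cliques of $G'$ of size at most $k$. By Lemma~\ref{pajor},
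\[
|\cH|=|\cH'|\le(n/k)^k+O(n^{k-1})-2\varepsilon|D|n^{k-1}.
\]
Therefore $|D|=O(1)$. This bounds both $h$ and the number of low vertices.

By Claim~\ref{arrow}, any $2\ell$ normal vertices in one class span at most $2\ell r/\gamma$ edges. So a matching of size $\ell$ on such vertices contains an induced matching of size at least $\ell/(1+4r/\gamma)$, and hence $\ell=O(1)$. Let $X$ consist of the heavy vertices, the low vertices, and the vertices of a maximal matching on the normal vertices of each class. Put $W_i=V_i\setminus X$.
\end{proof}

From now on, transversals are those of $W_1,\dots,W_k$. Every edge of $\cH$ has at most one vertex in each $W_i$. Put $\Pi=\prod_i|W_i|$, and let $\mu$ be the number of transversals that lie in no edge.

\begin{lem}\label{mult}
The partition in Lemma~\ref{structure} can be chosen so that at most $\Pi-\mu/2$ edges contain a transversal.
\end{lem}

\begin{proof}
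Start with the partition from Lemma~\ref{structure}, and call its exceptional set $X_0$. Put $\eta=4^{-|X_0|-1}$. By a theorem of Erd\H os~\cite{Er}, there is a constant $\ell$ with the following property. If $|A_1|,\dots,|A_k|\ge\ell$, then every subset of $A_1\times\dots\times A_k$ of density at least $\eta$ contains a product $B_1\times\dots\times B_k$ with all $|B_i|=k^2$.

For an $m$-set $Y\subseteq X_0$, let $\cL_Y$ be the set of transversals $S$ with $Y\cup S\in\cH$. For $Y\ne Y'$ put $\cJ=\cL_Y\cap\cL_{Y'}$, and let $A_i\subseteq W_i$ be the set of vertices covered by $\cJ$. If $0<|A_i|<\ell$ for some $i$, move $A_i$ into $X$. This makes $\cJ$ empty for good, so it happens at most $4^{|X_0|}$ times. The original classes are independent, so every edge containing a transversal still has the form $Y\cup S$ with $Y\subseteq X_0$.

Consider a pair $Y,Y'$ with $\cJ\ne\emptyset$ at the end of this process. We claim that every $\cL_{Y''}$ has density less than $\eta$ in $A_1\times\dots\times A_k$. Otherwise it contains a product $B_1\times\dots\times B_k$ as above. Choose $x\in(Y\cup Y')\setminus Y''$. Each $v\in\bigcup A_i$ lies in an edge $e_v$ together with $x$. For independent random $v_i\in B_i$, the probability that $v_j\in e_{v_i}$ for some $j\ne i$ is at most $k(k-1)/k^2<1$. So for some choice all pairs $xv_i$ are traces on $\{x,v_1,\dots,v_k\}$. The pairs $v_iv_j$ are traces of edges $Y''\cup S$ with $S\in B_1\times\dots\times B_k$. This is an induced Berge $K_{k+1}$, a contradiction.

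It follows that at least half of the transversals in $A_1\times\dots\times A_k$ lie in no edge. So $|\cJ|\le\eta\prod|A_i|\le2\eta\mu$. Summing over all pairs $Y,Y'$, the number of edges containing a transversal is at most $\Pi-\mu+4^{|X_0|}\cdot2\eta\mu=\Pi-\mu/2$.
\end{proof}

Write an edge as $Z\cup T$ with $Z\subseteq X$ and $T\cap X=\emptyset$. Call it \emph{flexible} if $T$ is shattered by the sets $T'\subseteq V\setminus X$ that meet the same classes as $T$ and satisfy $Z\cup T'\in\cH$. Fix $Z$ and $j$ classes. The corresponding sets $T$ of inflexible edges shatter no $j$-set, because such a $j$-set would be one of them. By Lemma~\ref{pajor}, there are $O(n^{j-1})$ inflexible edges with $|T|=j$.

Call a transversal $S$ \emph{generic} if it lies in an edge, and every edge $Z\cup T$ with $T\subseteq S$ and $|T|\ge k-1$ is flexible. All but $\mu+O(n^{k-1})$ transversals are generic. For $S=\{v_1,\dots,v_k\}$ with $v_i\in W_i$, put
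\[
\cG_i(S)=\{Z\subseteq X:Z\cup(S-v_i)\in\cH\}.
\]
This is a family of $(m+1)$-sets.

\begin{lem}\label{local}
If $S$ is generic, then $\sum_{i=1}^k|\cG_i(S)|\le|X|+m-2$.
\end{lem}

\begin{proof}
Fix an $m$-set $Y\subseteq X$ with $Y\cup S\in\cH$, and put $\cG_i^+=\cG_i(S)\cup\{Y\}$. By flexibility, $Z\cup P$ is a trace of $\cH$ on $X\cup S$ whenever $Z\in\cG_i^+$ and $P\subseteq S-v_i$. Since $\cH$ shatters no $(k+1)$-set, $\cG_i^+$ shatters no pair.

Let $X_i$ be the set of vertices that lie in some but not all members of $\cG_i^+$. Lemma~\ref{pajor} gives $|\cG_i^+|\le|X_i|+1$. Suppose that $x\in X_i\cap Y$. All members other than $Y$ have size $m+1$, so no two members differ in $x$ alone. Then they have distinct traces on $X_i-x$, and $|\cG_i^+|\le|X_i|$. Let $d$ be the number of indices $i$ with $X_i\cap Y\ne\emptyset$. We have shown that
\[
\sum_i|\cG_i(S)|\le\sum_i|X_i|-d.
\]

A vertex $x\in X\setminus Y$ lies in at most one $X_i$. Otherwise members of two families $\cG_i(S)$ contain $x$, and these give all pairs $xv_j$ as traces on $S+x$. The set $Y$ gives all pairs $v_jv_l$, so we have an induced Berge $K_{k+1}$.

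A vertex $x\in Y$ lies in at most two sets $X_i$. Otherwise each pair $v_jv_l$ avoids some $v_i$ with $x\in X_i$. A member of $\cG_i(S)$ that misses $x$ then gives $v_jv_l$ as a trace on $S+x$. Now $Y$ gives all pairs $xv_j$, and we again have an induced Berge $K_{k+1}$.

Therefore
\[
\sum_i|\cG_i(S)|\le|X|-m+m\min\{d,2\}-d.
\]
The right side is $|X|-m$ for $d=0$, is $|X|-1$ for $d=1$, and is at most $|X|+m-2$ for $d\ge2$. Since $m\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{clique}]
Let $g_i$ be the average of $|\cG_i(S)|$ over all transversals $S$. Exactly $g_i\Pi/|W_i|$ edges miss $W_i$ and meet all the other classes. Only $O(n^{k-2})$ edges miss two or more classes. By Lemma~\ref{mult},
\[
|\cH|\le\Pi-\frac\mu2+\sum_i\frac{g_i\Pi}{|W_i|}+O(n^{k-2})\le\prod_i(|W_i|+g_i)-\frac\mu2+O(n^{k-2}).
\]
Since $|\cG_i(S)|=O(1)$ for every $S$, Lemma~\ref{local} gives
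\[
\sum_i(|W_i|+g_i)\le n+m-2+O(\mu/n^k+1/n).
\]
By the inequality of arithmetic and geometric means,
\[
|\cH|\le\Big(\frac{n+m-2}k\Big)^k+O(\mu/n)-\frac\mu2+O(n^{k-2}).
\]
For large $n$ the term $\mu/2$ absorbs $O(\mu/n)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} R.~Ahlswede and L.~H.~Khachatrian, Counterexample to the Frankl--Pach conjecture for uniform, dense families, \emph{Combinatorica} 17 (1997), 299--301.
\bibitem{Al} N.~Alon, On the density of sets of vectors, \emph{Discrete Math.} 46 (1983), 199--202.
\bibitem{AS} N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.
\bibitem{Er} P.~Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{EFR} P.~Erd\H os, P.~Frankl and V.~R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.
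\bibitem{ES} P.~Erd\H os and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.
\bibitem{Fr} P.~Frankl, On the trace of finite sets, \emph{J. Combin. Theory Ser. A} 34 (1983), 41--45.
\bibitem{FP} P.~Frankl and J.~Pach, On disjointly representable sets, \emph{Combinatorica} 4 (1984), 39--45.
\bibitem{FL} Z.~F\"uredi and R.~Luo, Induced Tur\'an problems and traces of hypergraphs, \emph{European J. Combin.} 111 (2023), 103692.
\bibitem{GP} D.~Gerbner and M.~E.~Picollelli, On forbidding graphs as traces of hypergraphs, arXiv:2310.05601.
\bibitem{GL} E.~Gy\H ori and N.~Lemons, Hypergraphs with no cycle of a given length, \emph{Combin. Probab. Comput.} 21 (2012), 193--201.
\bibitem{Ha} D.~Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.
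\bibitem{MQ} J.~Ma and Y.~Qiu, Some sharp results on the generalized Tur\'an numbers, \emph{European J. Combin.} 84 (2020), 103026.
\bibitem{MZ} D.~Mubayi and Y.~Zhao, Forbidding complete hypergraphs as traces, \emph{Graphs Combin.} 23 (2007), 667--679.
\bibitem{Pa} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.
\bibitem{P} O.~Pikhurko, Exact computation of the hypergraph Tur\'an function for expanded complete 2-graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 220--225.
\bibitem{WCG} Y.~Wang, X.~Cheng, E.~Gy\H ori, Y.~Wang, X.~Zhao and J.~Zhou, Forbidding edge-critical graphs as trace in uniform hypergraphs, arXiv:2601.09500.
\bibitem{Wu} P.~Wu, Polynomial-in-$r$ bounds for forbidden traces of uniform hypergraphs, arXiv:2610.08151.
\end{thebibliography}

\end{document}
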